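\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wave breaking without slope conditions]{Wave breaking without slope conditions for the generalized Fornberg-Whitham equation, for all orders and all powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $\partial_tu+u^p\partial_xu-(1-\partial_x^2)^{-s/2}\partial_xu=0$ for every $s>0$ and every integer $p\geq1$, including the even powers, whose flux is not convex. We show that all solutions stay bounded, so that wave breaking is the only possible singularity. For each $2<q<\infty$, a nonzero solution breaks as soon as $\int|u_0|^q\geq C(s,p,q)\int u_0^2$, within a time of optimal order. The case $q=\infty$ holds up to a logarithm. We also give a local criterion and find the asymptotic breaking time, uniformly in the wavelength.
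\end{abstract}
\maketitle

\section{Introduction}

A weak dispersion added to a scalar conservation law does not in general prevent shocks, and one would like to recognize from the initial data when a shock will form. We study this question for the generalized Fornberg-Whitham equation
\begin{equation}\label{eq}
\bigg\{\begin{aligned}
&\partial_tu+u^p\partial_xu-\mathcal K_s\partial_xu=0,\quad p=1,2,\dots\\
&u(0,x)=u_0(x),
\end{aligned}
\end{equation}
where $\mathcal K_s=(1-\partial_x^2)^{-s/2}=G_s*$ and $s>0$. This family was introduced by Saut, Sun, Wang and Zhang \cite{SSWZ}. For $s=2$ and $p=1$ it is the model of Fornberg and Whitham \cite{FW}.

Let $u_0\in H^\nu(\R)$ with $\nu>3/2$, and let $T^*$ be the maximal existence time. We say that $u$ exhibits \emph{wave breaking} if $T^*<\infty$ and
\begin{equation}\label{wb}
\sup_{t<T^*}\|u(t)\|_{L^\infty}<\infty,\qquad \limsup_{t\to T^*}\|\partial_xu(t)\|_{L^\infty}=\infty .
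\end{equation}

The usual proof of wave breaking, due to Seliger \cite{Se} and Constantin and Escher \cite{CE}, derives a Riccati inequality for the smallest slope. See \cite{Hu,SW} for singular kernels and \cite{CYY} for recent criteria with bounded kernels. In this way \cite{SSWZ} proves breaking for \eqref{eq} when $-\inf u_0'$ is large compared with Sobolev norms of $u_0$. The range there is $s>2/5$ if $p=1$, and for $p>1$ further local conditions on the amplitude are imposed. Botelho, Nguyen and Roy \cite{BNR} obtained simpler slope conditions for $p=1$, again for $s>2/5$.

A second approach perturbs self-similar solutions of the Burgers equation. Oh and Pasqualotto \cite{OP} treat $p=1$ and all $s\in(0,1]$ with prepared data, and their blow-up is stable when $s>1/3$; see also \cite{SW2}. Castro, C\'ordoba and Gancedo \cite{CCG} proved blow-up in $C^{1+\delta}$ for the fractional KdV equation in the whole weakly dispersive range, without a bound on the amplitude.

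The work closest to the present one is that of M{\ae}hlen and Xue \cite{MX}, which applies when $p=1$ and $s>1$. They prove one-sided H\"older estimates and the bound $\|u(t)\|_{L^\infty}\leq C(1+t^{-1/3})\|u_0\|_{L^2}^{2/3}$, and they reverse time to bound the lifespan. None of these results applies to a wave of fixed height and very large width.

Our aim is to remove the slope conditions, for all $s>0$ and all $p\geq1$. The main result, Theorem \ref{th:height}, detects breaking from the distribution function of $|u_0|$ alone.

We never differentiate the equation, and work instead with the Hamilton-Jacobi equation satisfied by a primitive of $u$. Several of the ideas used are known. Time reversal is used as in \cite{MX}. That $C^1$ solutions of a convex Hamilton-Jacobi equation are more regular than assumed is classical, see Fathi \cite{Fa}. For the analogous property of continuous solutions of balance laws with a bounded source, see \cite{Da,CMP}. The bootstrap in Lemma \ref{lem:holder} is a time-dependent version of the one used by Ehrnstr\"om and Wahl\'en \cite{EW} for highest waves, and Section \ref{sec:main} uses the good-$\lambda$ method of Burkholder and Gundy \cite{BG}. The nonconvex fluxes are handled by Lemmas \ref{lem:three} and \ref{lem:compact}.

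\medskip
\textbf{Notations.} The constant $C$ may change from line to line. Unless stated otherwise, it depends only on $s$, $p$ and on the exponents $q$, $\sigma$ when they occur. We write $a^\pm=\max(\pm a,0)$, $f(u)=u^{p+1}/(p+1)$, $E=\|u_0\|_{L^2}^2$, $M(t)=\|u(t)\|_{L^\infty}$, and
\[
\Delta^1_rg(x)=g(x+r)-g(x),\qquad \Delta^2_rg(x)=g(x+r)+g(x-r)-2g(x).
\]

\section{Main results}

Throughout, $s>0$, $p\geq1$ is an integer, and $u_0\in H^\nu(\R)\setminus\{0\}$ with $\nu>3/2$.

\subsection{Conditions on the height}
The amplitude never blows up.

\begin{theorem}\label{th:bound}
For all $t\in[0,T^*)$,
\[
\|u(t)\|_{L^\infty}\leq2\|u_0\|_{L^\infty}+C\log(2+\|u_0\|_{L^2}).
\]
If $T^*<\infty$, then $u$ exhibits wave breaking and $\int_0^{T^*}\|\partial_xu\|_{L^\infty}\diff t=\infty$.
\end{theorem}

We measure the height of the data by
\[
h_q=\bigg(\frac{\int|u_0|^q\diff x}{\int u_0^2\diff x}\bigg)^{\frac1{q-2}}\quad(2<q<\infty),\qquad h_\infty=\|u_0\|_{L^\infty}.
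\]
This is a mean of $|u_0|$ with respect to the density $u_0^2$, and it increases to $h_\infty$ as $q\to\infty$.

\begin{theorem}\label{th:height}
Let $2<q\leq\infty$. There is $C=C(s,p,q)$ such that, if
\begin{equation}\label{cond}
h_q\geq C\quad(q<\infty),\qquad h_\infty\geq C\log(2+\|u_0\|_{L^2})\quad(q=\infty),
\end{equation}
then $u$ exhibits wave breaking at a time
\begin{equation}\label{life}
T^*\leq C\|u_0\|_{L^2}^2\,h_q^{-p-2}.
\end{equation}
\end{theorem}

\begin{remark}
For $q<\infty$, condition \eqref{cond} is invariant under dilations and rearrangements of $u_0$. It is therefore met by data of arbitrarily small slope. Some lower bound on the height is necessary, since solitary waves exist for $p=1$ \cite[Section 9.2]{SSWZ}.
\end{remark}

\begin{remark}
Theorems 2.1 and 2.3 of \cite{SSWZ} assume, among other things, that $N:=\|u_0\|_{H^3}\leq C\delta^2\|u_0'\|_{L^\infty}^2$ for a small $\delta$. The interpolation inequalities $\|u_0'\|^2_{L^\infty}\leq Ch_\infty N$ and $\|u_0'\|_{L^\infty}\leq Ch_\infty^{3/5}N^{2/5}$ then give $h_\infty\geq\delta^{-2}/C$ and $N\leq Ch_\infty^6$. Such data thus satisfy \eqref{cond} with $q=\infty$ once $\delta$ is small enough.
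\end{remark}

\subsection{A local condition}
For $x\in\R$ and $r>0$, let $k_1$ and $k_2$ be the means of a function over $[x-r,x]$ and $[x,x+r]$. Its \emph{drop} at $x$ and at scale $r$ is
\[
D=\begin{cases}(k_1-k_2)^+&\text{if $p$ is odd},\\ (k_1^+-k_2^+)^++(k_1^--k_2^-)^+&\text{if $p$ is even}.\end{cases}
\]
This is the length of the part of the segment from $k_1$ to $k_2$ along which the speed $k^p$ decreases. Fix an exponent $\sigma$ with
\begin{equation}\label{sigma}
0<\sigma\leq s,\qquad\sigma<1,
\end{equation}
and set $\mu(r)=\min(r^\sigma,1)$.

\begin{theorem}\label{th:drop}
If $p$ is even, assume also that $\sigma<1-1/p$. There is $C=C(s,p,\sigma)$ with the following property. If $u_0$ has a drop $D>0$ at some scale $r$, and
\[
D^p\geq C\mu(r)\quad(p\geq2),\qquad
D\geq C\mu(r)\Big(1+\frac{\log(2h_\infty/D)}{1+r}\Big)\quad(p=1),
\]
then $u$ exhibits wave breaking at a time $T^*\leq CrD^{-p}$.
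\end{theorem}

For $p\geq2$ this criterion involves two averages of $u_0$ and no norm of $u_0$.

\subsection{The breaking time}
\begin{theorem}\label{th:time}
Fix $\phi\in H^\nu(\R)\setminus\{0\}$ and let $m=-\min(\phi^p)'>0$. Take $u_0(x)=\lambda\phi(x/\ell)$ with $\lambda,\ell>0$.
\begin{enumerate}
\item[(i)] If $\lambda^p/\mu(\ell)\to\infty$, then $\lambda^pT^*/\ell\to1/m$.
\item[(ii)] If $s<1$, $\ell\leq1$ and $\lambda^p/\ell^s\to0$, then $\lambda^pT^*/\ell\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) says that $T^*$ is asymptotic to $[-\min(u_0^p)']^{-1}$, and shows that \eqref{life} is optimal up to the constant. Part (ii) shows that, for $s<1$, both part (i) and Theorem \ref{th:drop} fail with any exponent $\sigma>s$.
\end{remark}

\section{Preliminaries}

We use the standard local theory \cite{Ka,KP}. There is a unique maximal solution $u\in C([0,T^*);H^\nu)$, its $L^2$ norm is conserved, and
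\begin{equation}\label{Hnu}
\|u(t)\|_{H^\nu}\leq\|u_0\|_{H^\nu}\exp\Big(C(\nu,p)\int_0^t\|u\|_{L^\infty}^{p-1}\|\partial_xu\|_{L^\infty}\diff t'\Big).
\end{equation}
If $T^*<\infty$, the $H^\nu$ norm is unbounded. The same holds, with the same constant, when $\mathcal K_s$ is replaced by any multiplier with a bounded, real and even symbol. If $u$ is a solution on $[0,T]$, then so is the \emph{reversed solution} $u(T-t,-x)$.

The kernel $G_s$ is even, positive and has integral one.

\begin{lemma}\label{lem:kernel}
Let $\sigma$ satisfy \eqref{sigma}. Then
\begin{equation}\label{G1}
|G_s^{(j)}(y)|\leq C|y|^{\sigma-1-j}e^{-|y|/3},\qquad j=0,1,2.
\end{equation}
Moreover, for $j=1,2$ and $0\leq\gamma<j-\sigma$,
\begin{align}
\int|\Delta_r^jG_s(y)|\,|y|^\gamma\diff y&\leq C(\gamma)r^{\sigma+\gamma}&&\text{for }r>0,\label{G2}\\
\int|\Delta_r^1G_s(y)|(1+|y|)\diff y&\leq Cr^\sigma&&\text{for }0<r\leq1.\label{G3}
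\end{align}
\end{lemma}

\begin{proof}
One has $G_s(y)=c(s)\int_0^\infty t^{(s-3)/2}e^{-t-y^2/4t}\diff t$. We use $t^{s/2}e^{-t}\leq Ct^{\sigma/2}e^{-t/2}$, $|\partial_y^je^{-y^2/4t}|\leq Ct^{-j/2}e^{-y^2/8t}$ and $t/2+y^2/16t\geq|y|/3$. This gives
\[
|G_s^{(j)}(y)|\leq Ce^{-|y|/3}\int_0^\infty t^{(\sigma-3-j)/2}e^{-y^2/16t}\diff t,
\]
which is \eqref{G1}. For \eqref{G2} and \eqref{G3}, estimate each term of the difference separately when $|y|\leq2r$, and use Taylor's formula and \eqref{G1} when $|y|>2r$.
\end{proof}

\section{Reformulation as a Hamilton-Jacobi equation}

We call $(u,V)$ a \emph{regular pair} on a compact time interval if $u$, $\partial_xu$ and $V$ are bounded and uniformly continuous, and there is $U\in C^1$ with
\begin{equation}\label{HJ}
\partial_xU=u,\qquad\partial_tU+f(u)=V.
\end{equation}
A solution of \eqref{eq} gives two regular pairs. In the \emph{fixed frame} the pair is $(u,\mathcal K_su)$. In the \emph{moving frame} it is $(u,\mathcal K_su-u)$, evaluated at $(t,x-t)$. Regular pairs are preserved by $(t,x)\mapsto(-t,-x)$ and, for even $p$, by $(u,V)\mapsto(-u,-V)$.

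Let $B\in C^1$, with $\partial_xB$ bounded and Lipschitz in $x$. Then
\begin{equation}\label{comp}
(\partial_t+c\,\partial_x)(U-B)=V-\partial_tB-f(\partial_xB),
\end{equation}
where $c=\int_0^1f'(\theta u+(1-\theta)\partial_xB)\diff\theta$ is bounded and Lipschitz in $x$. We call the integral curves of $c$ the \emph{$B$-curves}. Exactly one of them passes through each point, and they keep their order. No convexity is needed here.

Let $\bar u_r=r^{-1}\Delta_r^1U$ be the mean of $u$ over $[x,x+r]$. In the same way,
\begin{equation}\label{transport}
(\partial_t+c_r\partial_x)\bar u_r=r^{-1}\Delta_r^1V,\qquad c_r=\int_0^1f'(u+\theta\Delta_r^1u)\diff\theta.
\end{equation}
Set
\begin{gather*}
M_r(t)=\|\bar u_r(t)\|_{L^\infty},\qquad Z(t,r)=\|\Delta^1_r\bar u_r(t)\|_{L^\infty},\\
\eta_j(t,r)=\sup_{0<r'\leq r}\|\Delta_{r'}^jV(t)\|_{L^\infty}.
\end{gather*}
We put $\eta=\eta_2$ for odd $p$ and $\eta=\eta_1$ for even $p$, so that always $\eta\leq2\eta_1$. By \eqref{transport},
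\begin{equation}\label{means}
|M_r(t_2)-M_r(t_1)|\leq\frac1r\int_{t_1}^{t_2}\eta_1(t,r)\diff t.
\end{equation}
Since $\bar u_{2r}-\bar u_r=\frac12\Delta_r^1\bar u_r$, we also have
\begin{equation}\label{dyadic}
\|u(t)-\bar u_r(t)\|_{L^\infty}+\|\Delta_r^1u(t)\|_{L^\infty}\leq2\sum_{j\geq0}Z(t,2^{-j}r).
\end{equation}

The next lemma uses the convexity of $f$ only near one value $k$, whatever values $u$ takes.

\begin{lemma}\label{lem:three}
Let $(u,V)$ be a regular pair on $[0,\tau]$, let $I=[-r,r]$, and set
\[
\Phi(\xi)=\max_{x\in I}\big(U(0,x)-\xi x\big),\qquad\delta=\frac1r\int_0^\tau\eta_1(t,r)\diff t.
\]
Let $k\in\R$ and $\beta>0$. Assume that $8\delta\leq\beta$, that $0\leq a\leq f''\leq b$ on $[k-2\beta,k+2\beta]$, and that $U(0,x)-kx\leq\Phi(k)-7\beta r$ at $x=\pm r$. Then
\[
\tau\big[a(\beta-\delta)^2-b\delta^2\big]\leq\Delta^2_\beta\Phi(k)+16\delta r.
\]
\end{lemma}

\begin{proof}
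Let $\gamma$ be the bracket. Since $\Phi$ is convex, we may assume $\gamma>0$. Put $z=x-f'(k)t$, $g(\xi)=f(k+\xi)-f(k)-f'(k)\xi$ and
\[
w(t,z)=U(t,x)-kx+f(k)t-\Phi(k)-\int_0^tV(t',f'(k)t')\diff t'.
\]
Let $e(t)=r^{-1}\int_0^t\eta_1(t',r)\diff t'\leq\delta$ and $\psi(z)=r+\sqrt{r^2+z^2}$. Then $|\psi'|\leq1$ and
\[
|\partial_tw+g(\partial_zw)|\leq\eta_1(t,r)(1+|z|/r)\leq e'\psi.
\]
Set $P_\pm=\Phi(k\pm\beta)-\Phi(k)$, so that $|P_\pm|\leq\beta r$, and define
\[
B_\pm=P_\pm\pm\beta z-\tfrac a2(\beta-\delta)^2t+e\psi,\qquad B_0=-\tfrac b2\delta^2t-e\psi.
\]
Since $a\xi^2/2\leq g(\xi)\leq b\xi^2/2$ for $|\xi|\leq2\beta$, we have
\[
\partial_tB_\pm+g(\partial_zB_\pm)\geq e'\psi,\qquad\partial_tB_0+g(\partial_zB_0)\leq-e'\psi.
\]
By \eqref{comp}, with $g$ in place of $f$, the function $w-B_\pm$ is nonincreasing on $B_\pm$-curves and $w-B_0$ is nondecreasing on $B_0$-curves.

Let $I_\pm(t)$ be the image of $I$ along the $B_\pm$-curves. Then
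\begin{equation}\label{tube}
w\leq B_\pm\ \text{ on }I_\pm(t),\qquad w\leq B_\pm-5\beta r\ \text{ on }\partial I_\pm(t),
\end{equation}
because this is true at $t=0$. Let $Y(t)$ be a $B_0$-curve starting at a maximum point of $w(0,\cdot)$ in $I$. This point is interior and $w$ vanishes there, so $w\geq B_0$ along $Y$. As long as $Y(t)\in I_+(t)\cap I_-(t)$, we get for both signs
\begin{equation}\label{gap}
0\leq(B_\pm-B_0)(t,Y)=P_\pm\pm\beta Y-\gamma t/2+2e\psi(Y).
\end{equation}
Hence $\beta|Y|\leq\beta r+\frac\beta4(2r+|Y|)$. It follows that $|Y|\leq2r$, that $\psi(Y)\leq4r$, and that $B_\pm-w\leq B_\pm-B_0\leq4\beta r$ at $Y$. By \eqref{tube}, $Y$ cannot reach $\partial I_\pm(t)$. So \eqref{gap} holds at $t=\tau$, and adding its two cases proves the lemma.
\end{proof}

\begin{proposition}\label{prop:drop}
If $(u,V)$ is a regular pair on $[t,t+\tau]$, then every drop of $u(t)$ at scale $r$ satisfies
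\begin{equation}\label{drop}
D\leq C\Big(\frac r\tau\Big)^{1/p}+\frac Cr\int_t^{t+\tau}\eta(t',r)\diff t'.
\end{equation}
If it is a regular pair on $[t-\tau,t+\tau]$, then
\begin{equation}\label{zyg}
Z(t,r)\leq C\Big(\frac r\tau\Big)^{1/p}+\frac Cr\int_{t-\tau}^{t+\tau}\eta(t',r)\diff t'.
\end{equation}
\end{proposition}

\begin{proof}
Reversal exchanges $k_1$ and $k_2$, and the two corresponding drops add up to $|k_1-k_2|$. So \eqref{zyg} follows from \eqref{drop}. To prove \eqref{drop} we take $t=0$, $x=0$ and $D>0$.

\textbf{Case 1: $p$ is odd.} Let $f^*(v)=\frac p{p+1}|v|^{1+1/p}$ be the Legendre transform of $f$. Along any $C^1$ curve $Y$,
\[
\frac{\mathrm d}{\mathrm dt}U(t,Y)=u\dot Y-f(u)+V\leq f^*(\dot Y)+V(t,Y).
\]
Equality holds for the characteristic $X$ given by $\dot X=u(t,X)^p$, $X(0)=0$. The curves $X(t)\pm r(1-t/\tau)$ start at $\pm r$ and end at $X(\tau)$. Comparing them with $X$ gives
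\[
rD=-\Delta_r^2U(0,0)\leq\int_0^\tau\big[\Delta^2_{r/\tau}f^*(\dot X)+\eta_2(t,r)\big]\diff t.
\]
Since $(f^*)'$ is H\"older continuous of order $1/p$, we have $\Delta^2_{r/\tau}f^*\leq C(r/\tau)^{1+1/p}$, and \eqref{drop} follows.

\textbf{Case 2: $p$ is even.} Changing signs if necessary, we have $k_1\geq D$ and $k_2\leq k_1-D$. Take $k=k_1-D/2\geq D/2$ and $\beta=D/14$. The values of $U(0,x)-kx$ at $\pm r$ lie below its value at $0$ by at least $rD/2=7\beta r$. Since $2\beta\leq k/2$, we may take $a=p(k/2)^{p-1}$ and $b=3^{p-1}a$ in Lemma \ref{lem:three}. Also $\Delta^2_\beta\Phi\leq2\beta r$. If $\delta/\beta$ is smaller than a suitable constant depending on $p$, the lemma gives $\tau a\beta^2/2\leq4\beta r$, and so $D^p\leq Cr/\tau$. Otherwise $D\leq C\delta$.
\end{proof}

\section{Proof of Theorem \ref{th:bound}}

Let $u$ solve \eqref{eq} on $[0,T]$ with $T<T^*$, and write $d(t)=\min(t,T-t)$.

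\begin{lemma}\label{lem:short}
If $\sigma$ satisfies \eqref{sigma}, then $M(T)\leq\sqrt2M(0)+CT^{\frac\sigma{p(1-\sigma)}}$.
\end{lemma}

\begin{proof}
Let $\bar M=\max_{[0,T]}M$. In the fixed frame, \eqref{G2} gives $\eta_1\leq C\bar Mr^\sigma$. In \eqref{zyg}, let $\tau$ be the smaller of $d(t)$ and the solution of $(r/\tau)^{1+1/p}=\bar Mr^\sigma$. With \eqref{dyadic} we get
\[
\|u(t)-\bar u_r(t)\|_{L^\infty}\leq C(r/d(t))^{1/p}+C(\bar Mr^\sigma)^{1/(p+1)}.
\]
Let $t_n=2^{-n}T$ for $n\geq1$. The quantity $(\bar Mr^\sigma)^{1/(p+1)}$ is a weighted geometric mean of $(r/t_n)^{1/p}$ and $\bar Mt_nr^{\sigma-1}$. So \eqref{means} yields, for every $r>0$,
\[
|M(t_n)-M(t_{n+1})|\leq C(r/t_n)^{1/p}+C\bar Mt_nr^{\sigma-1}.
\]
Given $\theta>0$, choose $r$ so that $t_nr^{\sigma-1}=\theta2^{-n\sigma/2}$. Then $r/t_n=(2^{-n\sigma/2}T^\sigma/\theta)^{1/(1-\sigma)}$. Summing over $n$, and arguing in the same way on $[T/2,T]$, we find
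\[
|M(T)-M(0)|\leq C\theta\bar M+C(T^\sigma/\theta)^{\frac1{p(1-\sigma)}}.
\]
This also holds with $M(t)$, $t\leq T$, in place of $M(T)$. It remains to take $C\theta=1-1/\sqrt2$.
\end{proof}

The next estimate does not depend on the data.

\begin{lemma}\label{lem:holder}
Let $\sigma$ be as in Theorem \ref{th:drop} and $\omega(t,r)=r^{\sigma/p}+(r/d(t))^{1/p}$. In the fixed frame, for $0<t<T$ and $r>0$,
\begin{equation}\label{holder}
\|\Delta_r^1u(t)\|_{L^\infty}\leq C\omega(t,r),\qquad\eta(t,r)\leq Cr^\sigma\omega(t,r).
\end{equation}
\end{lemma}

\begin{proof}
Let $N=\sup_{t,r}\|\Delta_r^1u(t)\|_{L^\infty}/\omega(t,r)$, which is finite because $u$ and $\partial_xu$ are bounded. We have
\[
\Delta_r^jV(t,x)=\int\Delta_r^jG_s(y)\big(u(t,x-y)-u(t,x)\big)\diff y.
\]
Here $1/p<j-\sigma$, with $j=2$ for odd $p$ and $j=1$ for even $p$. So \eqref{G2} gives
\[
\eta\leq CNr^\sigma\omega\leq CN\omega^{p+1}.
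\]
Let $\Lambda=(1+N)^{1/(p+1)}$ and $\tau=\frac12r(\Lambda\omega(t,r))^{-p}\leq d(t)/2$. On $[t-\tau,t+\tau]$ one has $\omega(\cdot,r)\leq2\omega(t,r)$. Hence \eqref{zyg} gives
\[
Z\leq C\Lambda\omega+CN\Lambda^{-p}\omega\leq C\Lambda\omega.
\]
By \eqref{dyadic}, $N\leq C(1+N)^{1/(p+1)}$, and therefore $N\leq C$.
\end{proof}

In the rest of this section and in the next one we take $\sigma=\min(s,1/3)$.

\step{Estimates at large scales}
By \eqref{holder} and \eqref{G1},
\begin{equation}\label{Vmov}
\|\mathcal K_su(t)-u(t)\|_{L^\infty}\leq C\big(1+d(t)^{-1/p}\big).
\end{equation}
For $r\geq1$, apply \eqref{zyg} in the moving frame with $\tau=\frac12\min(r,d(t))$. This gives
\begin{equation}\label{Zlarge}
Z(t,r)\leq C+C(r/d(t))^{1/p}.
\end{equation}
For $r\leq1$ we have $Z\leq C\omega$. Thus, by \eqref{dyadic}, for all $r>0$,
\begin{equation}\label{Mlarge}
M(t)\leq M_r(t)+C\log(2+r)+C(r/d(t))^{1/p}.
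\end{equation}

\step{Estimates on $M(T)$}
We first claim that
\begin{equation}\label{logT}
M(T)\leq2M(0)+C\log(2+T).
\end{equation}
By Lemma \ref{lem:short} we may assume $T\geq4$. Let $2^n\leq T/2<2^{n+1}$. By \eqref{means} and \eqref{Vmov}, $M_r$ is Lipschitz on $[1,T-1]$ with constant $C/r$. Hence $M_{2^n}(T-2^n)\leq M(1)+C$. Using also \eqref{Zlarge},
\[
M_{2^j}(T-2^j)\leq M_{2^{j+1}}(T-2^{j+1})+C\qquad(0\leq j<n).
\]
With \eqref{Mlarge} for $r=1$, this gives $M(T-1)\leq M(1)+Cn$. Lemma \ref{lem:short} on $[0,1]$ and on $[T-1,T]$ now proves \eqref{logT}.

We claim next that
\begin{equation}\label{decay}
M(T)\leq CA+C\log(2+E),\qquad A:=\max\big\{1,(E/T)^{1/(p+2)}\big\}.
\end{equation}
If $T>E$ we restrict $u$ to $[T-E,T]$, so we may assume $T\leq E$. Take $r=A^pT=E/A^2\leq E$. Then $M_r\leq(E/r)^{1/2}=A$, and \eqref{Mlarge} bounds $M(T/2)$ as in \eqref{decay}. We conclude by \eqref{logT} on $[T/2,T]$.

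\begin{proof}[Proof of Theorem \ref{th:bound}]
Use \eqref{logT} if $T\leq E$ and \eqref{decay} if $T>E$. The last assertion follows from \eqref{Hnu}.
\end{proof}

\section{Proof of Theorem \ref{th:height}}\label{sec:main}

Let $T<T^*$ and let $A$ be as in \eqref{decay}. Applied to the reversed solution, \eqref{decay} gives
\begin{equation}\label{hinf}
h_\infty\leq CA+C\log(2+E).
\end{equation}
For $q<\infty$ we shall prove that
\begin{equation}\label{goal}
\boxed{h_q\leq CA}.
\end{equation}
If the constant in \eqref{cond} is large, either inequality forces $A\geq h_q/C>1$, that is, $T\leq CEh_q^{-p-2}$. Together with Theorem \ref{th:bound}, this proves Theorem \ref{th:height}.

The logarithm in \eqref{hinf} comes from a sum over scales. To remove it we use the local conservation of $u^2$. We need two lemmas. The first is a local form of Lemma \ref{lem:short}.

\begin{lemma}\label{lem:local}
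There is $t_*=t_*(s,p)\in(0,1]$ with the following property. Let $A\geq1$, and let $\rho(x)\geq A$ be such that $\rho^p$ is Lipschitz with constant $A^p$. If $u$ is a solution on $[0,t_*A^{-p}]$ and $|u(0,\cdot)|\leq\rho$, then $|u|\leq2\rho$ on this time interval.
\end{lemma}

\begin{proof}
By continuity, it suffices to assume $|u|\leq2\rho$ on $[0,T']$, where $T'\leq t_*A^{-p}$, and to prove $|u(T',\cdot)|\leq\frac32\rho$. We have $\rho(y)^p\leq\rho(x)^p(1+|x-y|)$. For $r\leq1$, the terms of \eqref{transport} in the fixed frame therefore satisfy $|c_r|\leq C\rho^p$ and, by \eqref{G3}, $|\Delta_r^1V|\leq Cr^\sigma\rho$.

Divide $(0,T')$ into the intervals $[2^{-n-1}T',2^{-n}T']$, $n\geq1$, and their mirror images about $T'/2$. On such an interval, of length $\theta$, take $r=\theta^{1+\sigma}$. Then $|u-\bar u_r|\leq C\theta^{\sigma/p}$ there, by \eqref{holder}. Let $X$ be the curve with $X(T')=x$ that follows the corresponding field $c_r$ on each interval. It exists because these fields are uniformly bounded and uniformly Lipschitz. Since $|\frac{\mathrm d}{\mathrm dt}\log\rho(X)|\leq CA^p$, we have $\rho(X)\leq e^{Ct_*}\rho(x)$.

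By \eqref{transport}, on an interval of length $\theta$ the value $u(t,X(t))$ changes by at most
\[
C\theta^{\sigma/p}+C\theta r^{\sigma-1}\rho(x)\leq C(\theta^{\sigma/p}+\theta^{\sigma^2})\rho(x).
\]
Summing gives $|u(T',x)|\leq(e^{Ct_*}+Ct_*^{\sigma/p}+Ct_*^{\sigma^2})\rho(x)$, which suffices for small $t_*$.
\end{proof}

The second lemma excludes oscillations, also for nonconvex $f$.

\begin{lemma}\label{lem:compact}
Let $(v_n,V_n)$ be regular pairs on $[0,1]$, with $U_n$ as in \eqref{HJ} and $\|V_n\|_{L^\infty}\to0$. Assume that $|U_n(0,x)|\leq5(1+|x|)$ and that $U_n(0,x)\to kx$ locally uniformly, where $|k|\leq1$. Then $|U_n(t,x)|\leq C(1+|x|)$ for large $n$, and $v_n\to k$ in measure on $Q=[0,1]\times[-2,2]$.
\end{lemma}

\begin{proof}
Let $\Pi=kx-f(k)t$. Take a smooth nondecreasing function $b$ with $b(y)=0$ for $y\leq1$ and $b(y)=12y$ for $y\geq2$. Set $\Lambda=(1+\|b'\|_{L^\infty})^p$, $R=\Lambda+3$ and
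\[
\delta_n=\|V_n\|_{L^\infty}+\max_{|x|\leq2R}|U_n(0,x)-kx|\longrightarrow0.
\]
The functions $B_\pm=\Pi\pm[\delta_n(1+t)+Rb((|x|+\Lambda t)/R)]$ enclose $U_n$ at $t=0$ and satisfy $\pm(\partial_tB_\pm+f(\partial_xB_\pm))\geq\delta_n$. By \eqref{comp} they enclose $U_n$ for $t\leq1$. This proves the bound on $U_n$, and shows that $U_n\to\Pi$ uniformly on $[0,1]\times[-3,3]$.

For $\kappa\neq k$ and $(t,x)\in Q$, consider $U_n(t,y)-\kappa(y-x)$ for $x\leq y\leq3$. Let $U_n^\kappa(t,x)$ be its minimum if $\kappa<k$, and its maximum if $\kappa>k$. Then $U_n^\kappa$ is Lipschitz, $U_n^\kappa\to\Pi$ uniformly, and for large $n$ every extremal point satisfies $y<3$. The function
\[
(t',x')\mapsto U_n(t',x'+y-x)-\kappa(y-x)
\]
touches $U_n^\kappa$ from one side at $(t,x)$. So $\nabla U_n^\kappa(t,x)=\nabla U_n(t,y)$ almost everywhere. Put $v_n^\kappa=\partial_xU_n^\kappa$. Distinguishing $y=x$ from $y>x$, we obtain
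\[
v_n^\kappa\in\{v_n,\kappa\},\qquad v_n^\kappa\geq\kappa\ \text{ if }\kappa<k,\qquad v_n^\kappa\leq\kappa\ \text{ if }\kappa>k.
\]
Moreover $|\partial_tU_n^\kappa+f(v_n^\kappa)|\leq\|V_n\|_{L^\infty}$. Integration over $Q$ gives
\begin{equation}\label{moments}
\iint_Q(v_n^\kappa-k)\to0,\qquad\iint_Q\big(f(v_n^\kappa)-f(k)\big)\to0.
\end{equation}
If $p$ is even we may assume $k\geq0$.

\textbf{Case 1: $p$ is odd or $k>0$.} Choose $\kappa<k$ such that $f$ is strictly convex on $[\kappa,\infty)$. By \eqref{moments}, the nonnegative function $f(v_n^\kappa)-f(k)-f'(k)(v_n^\kappa-k)$ tends to $0$ in $L^1(Q)$. Hence $v_n^\kappa\to k$ in measure. Since $v_n^\kappa\in\{v_n,\kappa\}$, the same holds for $v_n$.

\textbf{Case 2: $p$ is even and $k=0$.} Let $\kappa>0$ and $F(\xi)=f(\xi)-\kappa^p\xi$. The function $F$ has its strict minimum over $[-\kappa,\infty)$ at $\kappa$, and its strict maximum over $(-\infty,\kappa]$ at $-\kappa$. Almost everywhere, either $v_n^\kappa=\kappa$, or $v_n^{-\kappa}=-\kappa$, or both functions equal $v_n$. In each case $F(v_n^{-\kappa})-F(v_n^\kappa)\geq0$. Where $|v_n|\geq2\kappa$, this difference is at least $\min\{F(2\kappa),F(-\kappa)\}-F(\kappa)>0$. Its integral tends to $0$ by \eqref{moments}. As $\kappa$ is arbitrary, $v_n\to0$ in measure.
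\end{proof}

We now prove \eqref{goal}. If $T<8A^{-p}$, then $E\leq A^{p+2}T\leq8A^2$, and \eqref{goal} follows from \eqref{hinf}. We therefore assume $t_0:=t_*A^{-p}\leq T/8$. Until the last step we work in the moving frame.

\step{Estimates after time $t_0$}
For $t_0\leq t\leq3T/4$, \eqref{holder} and \eqref{Vmov} give
\begin{equation}\label{unit}
|u(t,x)-u(t,y)|\leq CA(1+|x-y|),\qquad|V|\leq CA.
\end{equation}
For $t_0\leq t\leq T/2$, all drops of $u(t)$ satisfy
\begin{equation}\label{alldrops}
D\leq CA.
\end{equation}
Indeed, if $r\leq A^pT/4$ we use \eqref{drop} with $\tau=rA^{-p}$. For larger $r$ we have $M_r\leq(E/r)^{1/2}\leq2A$.

Let $\chi\in C_c^\infty(\R)$. Since $\mathcal K_s\partial_x$ is skew-adjoint,
\[
2\int\chi u\,\mathcal K_s\partial_xu\diff x=\iint G_s'(x-y)\big(\chi(x)-\chi(y)\big)u(x)u(y)\diff x\diff y.
\]
Write $\chi(x)-\chi(y)=\int_y^x\chi'(z)\diff z$, and bound $|u(x)|$ and $|u(y)|$ by $|u(z)|+CA(1+|x-y|)$. By \eqref{G1}, $\int|y|(1+|y|)^2|G_s'(y)|\diff y<\infty$. We obtain
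\begin{equation}\label{energy}
\Big|\frac{\mathrm d}{\mathrm dt}\int\chi u^2-\frac2{p+2}\int\chi'u^{p+2}\Big|\leq C\int|\chi'|(A^2+u^2),
\end{equation}
where the right side also absorbs the term due to the moving frame.

\step{The property $\mathcal P(K)$}
Call $I=[x_0-r,x_0+r]$ \emph{$K$-admissible} for a function $w$ if
\[
\Big|\int_{x_0}^xw\Big|\leq K(r+|x-x_0|)\quad\text{for all }x\in\R.
\]
Fix $\theta=3^{-q-p-1}/12$. For $K\geq2A$ put $T_K=T/2-EK^{-p-2}\geq t_0$. We say that $\mathcal P(K)$ holds if
\begin{equation}\label{PK}
\boxed{\int_I\big(|u(t,x)|-2K\big)^+\diff x\leq\theta K|I|}
\end{equation}
whenever $t\in[t_0,T_K]$ and $I$ is $K$-admissible for $u(t)$.

\step{Estimates in $L^{q+p}$}
Suppose that $\mathcal P(K')$ holds for all $K'\geq K$, and let $w=u(t)$ with $t\in[t_0,T_K]$. We claim that
\begin{equation}\label{Lq}
\int_I|w|^{q+p}\leq CK^{q+p}|I|,\qquad\int_\R|w|^{q+p}\leq CK^{q+p-2}E,
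\end{equation}
where $I$ is any $K$-admissible interval.

Let $\Omega_K$ be the union of the bounded open intervals $J$ with $|\int_Jw|>K|J|$. It contains $\{|w|>K\}$. The uncentered maximal operator on $\R$ is of weak type $(1,1)$ with constant $2$, so $|\Omega_K|\leq2E/K^2$.

Let $I$ be $K$-admissible, and let $J$ meet $I$ with $|\int_Jw|>3K|J|$. Admissibility gives $|\int_Jw|\leq K(2|I|+|J|)$. Hence $J$ lies in the concentric interval $3I$, which is also $K$-admissible. Moreover $\int_J(|w|-2K)^+>K|J|$. The maximal inequality and \eqref{PK} give
\begin{equation}\label{good}
|\Omega_{3K}\cap I|\leq\frac2K\int_{3I}(|w|-2K)^+\leq6\theta|I|.
\end{equation}
The same holds at every level $K'\geq K$. Any interval centered at a point outside $\Omega_{K'}$ is $K'$-admissible. Hence
\[
|\Omega_{3K'}\cap J|\leq12\theta|J|\quad\text{if $J$ has an endpoint outside $\Omega_{K'}$}.
\]
This applies to each component of $\Omega_{K'}$. For $K'\geq3K$ it also applies to each component of $\Omega_{K'}\cap\operatorname{int}I$, since by \eqref{good} this set is not all of $\operatorname{int}I$. Iterating,
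\[
|\Omega_{3^jK}\cap I|\leq(12\theta)^j|I|,\qquad|\Omega_{3^jK}|\leq2(12\theta)^jE/K^2.
\]
By the choice of $\theta$, this implies \eqref{Lq}.

\step{The contradiction argument}
We claim that there is $N=N(s,p,q)\geq2$ such that
\begin{equation}\label{induction}
K\geq NA\ \text{ and }\ \mathcal P(K')\text{ for all }K'\geq2K\quad\Longrightarrow\quad\mathcal P(K).
\end{equation}
Otherwise there is a sequence of solutions and levels with $K/A\to\infty$, for which $\mathcal P(K')$ holds for all $K'\geq2K$, while \eqref{PK} fails at a time $\bar t\in[t_0,T_K]$ on a $K$-admissible interval $[\bar x-r,\bar x+r]$. All these quantities depend on $n$. Since $\int(|u|-2K)^+\leq E/K$, the failure implies $r\leq E/(\theta K^2)$. Set
\[
v_n(t,x)=K^{-1}u(\bar t+rK^{-p}t,\bar x+rx),\qquad0\leq t\leq\theta/2.
\]
The original times involved lie in $[t_0,T_{2K}]$. By \eqref{unit}--\eqref{energy} and \eqref{Lq}, there are numbers $\varepsilon_n\to0$ such that:
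\begin{enumerate}
\item[(a)] $v_n$ belongs to a regular pair with $|V_n|\leq\varepsilon_n$, and all its drops are at most $\varepsilon_n$;
\item[(b)] $\big|\frac{\mathrm d}{\mathrm dt}\int\chi v_n^2-\frac2{p+2}\int\chi'v_n^{p+2}\big|\leq\varepsilon_n\int|\chi'|(1+v_n^2)$ for all $\chi\in C_c^\infty$;
\item[(c)] $\int_I|v_n(t)|^{q+p}\leq CL^{q+p}|I|$ if $L\geq2$ and $I$ is $L$-admissible for $v_n(t)$.
\end{enumerate}
Normalizing $U_n(0,0)=0$, we also have
\[
|U_n(0,x)|\leq1+|x|,\qquad\int_{-1}^1\big(|v_n(0,x)|-2\big)^+\diff x>2\theta.
\]

By (c), along a subsequence, $v_n(0)\rightharpoonup v_\infty$ and $(|v_n(0)|-2)^+\rightharpoonup\zeta$ in $L^2_{\rm loc}$, and $U_n(0,\cdot)\to U_\infty$ locally uniformly. Here $\int_{-1}^1\zeta\geq2\theta$. By (a), all drops of $v_\infty$ vanish. So its means over consecutive intervals of equal length form a monotone sequence; for even $p$ this is because their positive and negative parts are both nondecreasing. Letting the length tend to $0$, we see that $v_\infty$ is monotone. Since $|U_\infty(x)|\leq1+|x|$, it follows that $|v_\infty|\leq1$.

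Choose $x_0\in(-1,1)$ which is a point of continuity of $v_\infty$ and a Lebesgue point of $\zeta$ with $\zeta(x_0)>0$. Put $k=v_\infty(x_0)$. Let $r_n\to0$ so slowly that $\|U_n(0)-U_\infty\|_{L^\infty(-2,2)}=o(r_n)$, and that the mean of $(|v_n(0)|-2)^+$ over $[x_0-r_n,x_0+r_n]$ tends to $\zeta(x_0)$. We replace $v_n$ and $U_n$ by
\[
v_n(r_nt,x_0+r_nx),\qquad r_n^{-1}\big[U_n(r_nt,x_0+r_nx)-U_n(0,x_0)\big].
\]
Properties (a)--(c) are unchanged, and hold on $[0,1]$ for large $n$. Now $U_n(0,x)\to kx$ locally uniformly. Treating $r_n|x|\leq1$ and $r_n|x|>1$ separately, we also have $|U_n(0,x)|\leq5(1+|x|)$ for large $n$. Finally,
\begin{equation}\label{defect}
\int_{-1}^1\big(|v_n(0,x)|-2\big)^+\diff x\longrightarrow2\zeta(x_0)>0.
\end{equation}

We apply Lemma \ref{lem:compact}. Its first assertion and (c) show that $v_n$ is bounded in $L^{q+p}(Q)$. Since $q>2$, its second assertion gives $v_n\to k$ in $L^{p+2}(Q)$. Take $\chi\geq0$ supported in $(-2,2)$, with $\chi=1$ on $[-1,1]$. As $\int\chi'=0$, (b) shows that the total variation of $t\mapsto\int\chi v_n^2$ on $[0,1]$ tends to $0$. Therefore $\int\chi v_n(0)^2\to k^2\int\chi$. Since $v_n(0)\rightharpoonup k$, it follows that $v_n(0)\to k$ in $L^2(-1,1)$. This contradicts \eqref{defect}, because $|k|\leq1$. So \eqref{induction} is proved.

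\step{Return to the initial time}
The property $\mathcal P(K)$ is trivial for $K\geq\max_{[0,T]}M$. By \eqref{induction} it holds for all $K\geq NA$. By \eqref{Lq}, the function $w=u(t_0)$, now taken in the fixed frame, satisfies
\begin{equation}\label{wbound}
\int|w|^{q+p}\leq CA^{q+p-2}E.
\end{equation}
Define $\rho>0$ by
\[
\rho(x)^p=\max\Big\{A^p,\ \sup_y\big(|w(y)|^p-A^p|x-y|\big)\Big\}.
\]
Lemma \ref{lem:local}, applied to the reversed solution on $[0,t_0]$, gives $|u_0|\leq2\rho$.

Suppose $\rho(x)>C_1A$, with $C_1$ a large constant. Then there is $y$ with $|w(y)|\geq\rho(x)$ and $|x-y|\leq(|w(y)|/A)^p$. By \eqref{unit}, $|w|\geq|w(y)|/2$ on $[y,y+1]$. Thus
\[
\rho(x)^q\leq2^q\int_{\{z:\ |x-z|\leq C(|w(z)|/A)^p\}}|w(z)|^q\diff z.
\]
Integrating over such $x$ and using \eqref{wbound}, we obtain
\[
\int|u_0|^q\leq(2C_1A)^{q-2}E+CA^{-p}\int|w|^{q+p}\leq CA^{q-2}E.
\]
This is \eqref{goal}, and Theorem \ref{th:height} is proved. \qed

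\section{Proof of Theorem \ref{th:drop}}

We may assume $D^p\geq\mu:=\mu(r)$. Let $\tau=C_2rD^{-p}$, with $C_2\geq1$ so large that the first term of \eqref{drop} is at most $D/2$. Suppose that $T^*>2\tau$ and take $T=2\tau$. We use the fixed frame if $r\leq1$ and the moving frame if $r>1$. With $r_1=\min(r,1)$, the estimates \eqref{drop}, \eqref{holder} and \eqref{Vmov} give
\begin{equation}\label{last}
D\leq\frac Cr\int_0^\tau\eta(t,r)\diff t,\qquad\eta(t,r)\leq C\mu\big(\mu^{1/p}+(r_1/t)^{1/p}\big)\quad(0<t\leq\tau).
\end{equation}

If $p\geq2$, then $t^{-1/p}$ is integrable at $0$. We get $D\leq C\mu D^{-p}(\mu^{1/p}+D)$, and hence $D^p\leq C\mu$.

If $p=1$, let $t_1=r_1/(2h_\infty)$. Since $r_1^\sigma=\mu\leq D\leq2h_\infty$, we have $t_1\leq\tau$ and $t_1\leq r_1^{1-\sigma}$. On $[0,t_1]$, Lemma \ref{lem:short} then gives $M(t)\leq Ch_\infty$, so that $\eta\leq C\mu h_\infty$ there. Using \eqref{last} on $[t_1,\tau]$, we find
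\[
D\leq C\mu^2\frac\tau r+C\mu\frac{r_1}r\Big(1+\log\frac\tau{t_1}\Big)\leq C\mu\Big(1+\frac{\log(2h_\infty/D)}{1+r}\Big).
\]

In both cases this contradicts the hypothesis if its constant is large enough. Hence $T^*\leq2\tau$, and Theorem \ref{th:bound} completes the proof. \qed

\section{Proof of Theorem \ref{th:time}}

Here constants may also depend on $\phi$, $\nu$ and the fixed times $\tau,\tau'$. The function $v(t,x)=\lambda^{-1}u(\ell\lambda^{-p}t,\ell x)$ has lifespan $S=\lambda^pT^*/\ell$ and solves
\[
\partial_tv+v^p\partial_xv=\mathcal Lv,\qquad v(0)=\phi,
\]
where $\mathcal L$ has symbol $\mathrm i\lambda^{-p}\xi(1+\xi^2/\ell^2)^{-s/2}$. We argue along a sequence of parameters, and put $\varepsilon=\mu(\ell)/\lambda^p$.

\step{Upper bound on $S$}
Suppose that $\varepsilon\to0$ and $S>\tau'>\tau>1/m$. Take $T=\tau'\ell\lambda^{-p}$. We claim that, in one of the two frames,
\begin{equation}\label{small}
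\eta_1(t,\ell)\leq C\mu(\ell)\lambda\qquad\text{for }t\leq\tau\ell\lambda^{-p}.
\end{equation}
If $\ell\leq1$, Lemma \ref{lem:short} gives $M(t)\leq C\lambda(1+\varepsilon^{1/(p(1-\sigma))})\leq C\lambda$, and \eqref{small} follows from \eqref{G2}. If $\ell>1$, then $\lambda\geq1$ and we use the moving frame. For $t\leq1$, Lemma \ref{lem:short} gives $|V|\leq2M(t)\leq C\lambda$. For $1\leq t\leq\tau\ell\lambda^{-p}$ we have $d(t)\geq1/C$, and \eqref{Vmov} applies. This proves \eqref{small}. After rescaling, we have a regular pair on $[0,\tau]$ with initial value $\phi$ and $\eta_1(t,1)\leq C\varepsilon$.

We may assume that $(\phi^p)'(0)=-m$ and, if $p$ is even, that $\phi(0)>0$. With $k=\phi(0)$ we have $f''(k)>0$ and $f''(k)\phi'(0)=-m$. Fix $r\leq1$ such that $\phi'<0$ on $[-r,r]$. Then $U(0,x)-kx$ is strictly concave there, with its maximum at $0$, and $\Phi''(k)=-1/\phi'(0)$. Lemma \ref{lem:three} applies for each small fixed $\beta$, with $\delta\leq C\varepsilon/r\to0$. In the limit,
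\[
\tau\beta^2\min_{[k-2\beta,k+2\beta]}f''\leq\Delta_\beta^2\Phi(k).
\]
Dividing by $\beta^2$ and letting $\beta\to0$ gives $\tau\leq1/m$, a contradiction.

\step{Lower bounds on $S$}
We use a standard stability argument. Suppose that functions $\tilde v$ are bounded in $C([0,\tau];H^\nu)$, that $\tilde v(0)=\phi$, and that
\[
\mathcal R=\partial_t\tilde v+\tilde v^p\partial_x\tilde v-\mathcal L\tilde v\longrightarrow0\quad\text{in }L^1(0,\tau;L^2).
\]
Then eventually $S>\tau$. Indeed, as long as $\|v-\tilde v\|_{W^{1,\infty}}\leq1$, the norm $\|v\|_{H^\nu}$ is bounded by \eqref{Hnu}, and
\[
\frac{\mathrm d}{\mathrm dt}\|v-\tilde v\|_{L^2}\leq C\|v-\tilde v\|_{L^2}+\|\mathcal R\|_{L^2}.
\]
Interpolation between $L^2$ and $H^\nu$ gives $\|v-\tilde v\|_{W^{1,\infty}}\to0$, which closes the bootstrap.

For (i), let $\tau<1/m$ and let $\tilde v$ be the classical solution of $\partial_t\tilde v+\tilde v^p\partial_x\tilde v=0$. The symbol of $\mathcal L$ is bounded by $\varepsilon(1+|\xi|)$, so $\|\mathcal R\|_{L^2}\leq C\varepsilon$. With the upper bound, this proves (i).

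For (ii), let $\tau$ be arbitrary and $\tilde v=e^{t\mathcal L}\phi$. Then $\|\mathcal R\|_{L^2}\leq C\|\tilde v\|_{L^\infty}^p\leq C$. The symbol of $\mathcal L$ is $\mathrm i\ell^s\lambda^{-p}\Psi(\xi)$, where
\[
\Psi(\xi)=\frac{\xi}{(\ell^2+\xi^2)^{s/2}},\qquad\Psi''(\xi)=-\frac{s\xi\big(3\ell^2+(1-s)\xi^2\big)}{(\ell^2+\xi^2)^{2+s/2}}.
\]
Thus $|\Psi''|$ is bounded below on compact subsets of $\R\setminus\{0\}$, uniformly in $\ell\leq1$. Approximate $\widehat\phi$ in $L^1$ by functions in $C_c^\infty(\R\setminus\{0\})$. Since $\ell^s\lambda^{-p}\to\infty$, van der Corput's lemma gives $\|\tilde v(t)\|_{L^\infty}\to0$ for each $t>0$. By dominated convergence, $\mathcal R\to0$ in $L^1(0,\tau;L^2)$. \qed

\section{Final comments}

Two questions are left open. The first is whether the logarithm in \eqref{cond} can be removed when $q=\infty$. For small $\gamma$ and very large $R$, a smoothed version of $\gamma\log^+(R/(1+|x|))$ is arbitrarily high. Yet its drops, and its height $h_q$ for any fixed $q<\infty$, are $O(\gamma)$. Our results say nothing about such data.

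The second concerns the upper limit in \eqref{wb}. Under their slope conditions, \cite{SSWZ,BNR} obtain a full limit. For $s>1$ this also holds here, since $G_s'\in L^1$ and the quantity $y=\|\partial_xu\|_{L^\infty}$ satisfies $y'\leq pM^{p-1}y^2+\|G_s'\|_{L^1}y$. For $s\leq1$ and general data we prove only that the slope is unbounded and not integrable in time, and we do not describe the singularity.

\end{document}
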